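\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{mainTheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Smaj}{S^{\mathrm{maj}}}
\newcommand{\Smin}{S^{\mathrm{min}}}

\begin{document}
\title[Divisors of sums of two biquadrates]{Divisors of sums of two biquadrates, via Jutila's circle method}
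\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the power saving asymptotic formula of Leung and Pandey for the sum of $d(m^4+n^4)$. In place of their two dimensional delta method and automorphic forms, we use Jutila's circle method with moduli that are products of two primes, followed by Poisson summation and Cauchy's inequality. The exponent in the underlying count over $\Q(\zeta_8)$ improves from $1/236$ to $1/32$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of results}

Write $d(n)$ for the number of positive divisors of $n$. By the hyperbola method, averaging $d$ over a sequence of integers up to $N$ requires the distribution of that sequence to moduli up to $N^{1/2}$. The values of a binary quartic form are a borderline case, since only about $N^{1/2}$ of them lie below $N$. The purpose of this paper is to give a short proof of the following theorem of Leung and Pandey \cite{LP}.

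\begin{mainTheorem}\label{thm1}
Let $\kappa$ be the area of the region $x^4+y^4\le1$, and let $\rho(q)$ be the number of solutions of $x^4+y^4\equiv0\pmod q$. Define $c_{-1},c_0$ by the expansion
\[
\sum_{q\ge1}\frac{\rho(q)}{q^{s+1}}=\frac{c_{-1}}{s-1}+c_0+O(|s-1|)
\]
at $s=1$. For some $\delta>0$ and all $N\ge1$,
\[
\sum_{\substack{m,n\in\Z\\0<m^4+n^4\le N}}d(m^4+n^4)
=\kappa N^{1/2}\bigl(c_{-1}\log N+2(c_0-c_{-1})\bigr)+O(N^{1/2-\delta}).
\]
\end{mainTheorem}

The leading term is due to Daniel \cite{Da}, whose remainder was $O(N^{1/2}\log\log N)$. Leung and Pandey derive the power saving from a counting theorem over $K=\Q(\zeta)$, where $\zeta=e^{\pi i/4}$. We prove that theorem too, with a better exponent. Put $\cO=\Z[\zeta]$ and
\[
\ell(u_0+u_1\zeta+u_2\zeta^2+u_3\zeta^3)=(u_3,u_2).
\]
The remaining notation is explained in \S\ref{sec:not}.

\begin{mainTheorem}\label{thm2}
Let $\Phi$ be an $\Omega$-weight, and let $f$ be the indicator function of a residue class $(\alpha^*,\beta^*)$ modulo $M$ in $\cO^2$. Suppose that $1\le X_1\le X_2$, and put $X=X_1X_2$. For every $\eps>0$,
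\begin{multline*}
\sum_{\substack{\alpha,\beta\in\cO\\ \ell(\alpha\beta)=0}}f(\alpha,\beta)\,\Phi\Bigl(\frac{\alpha}{X_1},\frac{\beta}{X_2}\Bigr)
=X^2\sigma_\infty\prod_p\sigma_p\\
+O_\eps\biggl((\Omega M)^{O(1)}X^2\Bigl(\frac1{X_1}+X^\eps\min\Bigl(X^{-1/32},\frac{X_1^2}{X_2^2}\Bigr)\Bigr)\biggr).
\end{multline*}
Here $\sigma_\infty=\iint\Phi(u,v)\,\delta(\ell(uv))\,du\,dv$, with $\delta$ the Dirac mass, and
\[
\sigma_p=\lim_{e\to\infty}p^{-6e}\#\bigl\{(\alpha,\beta)\bmod p^e:\ p^e\mid\ell(\alpha\beta),\ (\alpha,\beta)\equiv(\alpha^*,\beta^*)\bmod p^{v_p(M)}\bigr\}.
\]
\end{mainTheorem}

By symmetry, the assumption $X_1\le X_2$ costs nothing. Under it, the relative error stated in \cite[Theorem 2]{LP} is $\min(X^{-1/236+o(1)},\,X_1/X_2+1/X_1)$. Our bound always implies the second entry, because $\min(X^{-1/32},X_1^2/X_2^2)\le X^{-1/64}X_1/X_2$. It implies the first when $X_1\ge X^{1/236}$. Without some lower bound on $X_1$, the first entry needs a correction such as our term $1/X_1$. Indeed, take $X_1=M=1$ and a fixed $\Phi$ with $\sigma_\infty>0$ that vanishes on $\cO\times K_\infty$. The sum is then zero, while $\prod_p\sigma_p\ge1$ by \S\ref{sec:local}.

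\subsection{Sketch of proof and discussion of argument}

Hooley \cite{Ho} obtained a power saving for the divisor sum along a quadratic polynomial, and Greaves \cite{Gr} treated binary cubic forms by lattice point methods. Daniel's argument for quartic forms also counts lattice points, and bounds the error for each divisor in absolute value. This cannot save a power for divisors near $N^{1/2}$, each of which divides about one value of the form.

Leung and Pandey observed that factoring $m^4+n^4$ amounts to factoring $m+n\zeta=\alpha\beta$ in $\cO$, that is, to solving $\ell(\alpha\beta)=0$. They detect this pair of equations with a variant of the delta method of Li, Rydin Myerson and Vishe \cite{LRV}. This produces two sums with oversized main terms that cancel each other. In one of the sums, Poisson summation leads to root counts of cubic polynomials. These are coefficients of $\mathrm{GL}_2$ cusp forms, and the saving comes from an eighth moment and Rankin--Selberg theory.

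We keep their equation, and write the number of solutions as $\int_\T S$, where $\T$ is a two dimensional torus and $S$ is an exponential sum. We expect about $X^2$ solutions. The proof has three steps.

First, Poisson summation in $\beta$ expresses $S$ as a sum of bumps of width $1/X$, centred at the elements of $K$. The bumps centred on the plane $\R+\R\zeta$ give the main term. The others add up to a function $\Smin$, and the divisor bound shows that $\|\Smin\|_2\ll X^{2+\eps}$. This step also gives $\|\Smin\|_1\ll X_1^4X^{\eps}$, which settles the unbalanced case.

Second, Jutila's method \cite{Ju1,Ju2} replaces $\int\Smin$ by an average over rational points with denominators $q\asymp Q$. The error is about $X^3Q^{-3/2}$, and the denominators may be taken from any reasonably dense set.

Third, Poisson summation in both variables bounds that average by about $Q^3$. The two estimates meet at the trivial bound $X^2$ when $Q=X^{2/3}$, so any further cancellation suffices. We take $q=p_1p_2$ with $p_1\asymp P=QX^{-1/2}$. The dual variable has length $Q^2/X=P^2$, so the complete sums modulo different $p_1$ are orthogonal, and Cauchy's inequality saves $P^{1/2}$. We also take both primes to be $3$ modulo $4$, which removes all degenerate cases from the complete sums. The choice $Q=X^{11/16}$ gives the error $X^{63/32+\eps}$.

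The use of factorable moduli in Jutila's method is an idea of Munshi \cite{Mu}. From \cite{LP} we take the equation $\ell(\alpha\beta)=0$, the double Poisson summation with its cubic form, and the outline of the passage from integers to ideals in \S\ref{sec:thm1}. Lemma \ref{lem:near} is in the spirit of the divisor arguments of Greaves and Daniel. No result from these papers is assumed. Besides basic algebraic number theory and Fourier analysis, we quote two classical facts. For large $P$ there are $\gg P/\log P$ primes $p\equiv3\pmod4$ in $(P,2P]$. The number of ideals of $\cO$ of norm at most $D$ is $cD+O(D^{3/4})$ for a constant $c>0$; see \cite[Chapter VI, \S3]{La}.

\section{Notation}\label{sec:not}

The ring $\cO$ is a principal ideal domain, and $K_\infty=K\otimes\R\cong\mathbb{C}^2$. For $u\in K_\infty$, let $|u|$ be the larger of the absolute values of its two complex components, and let $\Nm u$ be its norm. We write $u=u_0+u_1\zeta+u_2\zeta^2+u_3\zeta^3$ and use Lebesgue measure in these coordinates. Put $\langle u\rangle=u_3$ and $\psi(u)=e^{2\pi i\langle u\rangle}$. Since
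\[
\langle uv\rangle=u_0v_3+u_1v_2+u_2v_1+u_3v_0,
\]
the lattice $\cO$ is self-dual, and the dual of a fractional ideal $\fa$ is $\fa^{-1}$. Let
\[
\Lambda=\Z+\Z\zeta,\qquad V=\R+\R\zeta=\ker\ell,\qquad \T=V/\Lambda .
\]
For $x\in V$ we have $\Nm x=x_0^4+x_1^4\asymp|x|^4$ and $\langle xu\rangle=(x_0,x_1)\cdot\ell(u)$. The measure on $V$ is $dx_0\,dx_1$. We call $b\in\Lambda$ \emph{primitive} if $(b_0,b_1)=1$, and \emph{primitive modulo $r$} if $(b_0,b_1,r)=1$. A starred sum $\sum^*_{a\,(q)}$ runs over the primitive classes in $\Lambda/q\Lambda$, of which there are $\asymp q^2$.

The \emph{denominator} of $\lambda\in K$ is the ideal $\fd_\lambda=\{\alpha\in\cO:\alpha\lambda\in\cO\}$, and we put $H(\lambda)=\Nm\fd_\lambda$. The symbol $\E$ denotes an average over a finite set, or the mean value of a periodic function on a lattice.

For $\Omega\ge1$, an \emph{$\Omega$-weight} is a smooth function $\Phi(u,v)$ on $K_\infty^2$, supported where $|u^{\pm1}|,|v^{\pm1}|\le\Omega$, whose derivatives of each order $k\ge0$ are $O_k(\Omega^k)$. Implied constants may depend on the constants in this definition, and on a small fixed $\eps>0$. We put
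\[
R=\Omega MX^\eps,
\]
and write $A\lessapprox B$ if $|A|\ll R^CB$ with an absolute constant $C$.

\section{Preliminary lemmas}\label{sec:prelim}

\subsection{Poisson summation and counting in ideals}
Let $\chi$ be a function on $\cO$ that is periodic modulo an ideal $\fm$, and let $w$ be a Schwartz function on $K_\infty$. Then
\begin{equation}\label{poisson}
\sum_{\nu\in\cO}\chi(\nu)w(\nu)=\sum_{\lambda\in K}\hat\chi(\lambda)\hat w(\lambda),
\end{equation}
where $\hat\chi(\lambda)=\E_{\nu\in\cO}\,\chi(\nu)\psi(\lambda\nu)$ is supported on $\fm^{-1}$, and $\hat w(z)=\int w(y)\psi(-yz)\,dy$.

The points of a fractional ideal $\fa$ are at least $(\Nm\fa)^{1/4}$ apart. Hence, for all $B>0$,
\begin{equation}\label{packing}
\#\{\alpha\in\fa:0<|\alpha|\le B\}\ll B^4/\Nm\fa .
\end{equation}
We also use the divisor bound. A nonzero $\nu\in\cO$ has $O((\Nm\nu)^\eps)$ ideal divisors, and an integral ideal has $O(\log 2B)$ generators of size at most $B$, for $B\ge1$.

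\subsection{Factorization in $\Lambda$}

\begin{lemma}\label{lem:cyclic}
If $b\in\Lambda$ is primitive, then $\fa\mapsto\Nm\fa$ is a bijection from the ideal divisors of $b$ to the positive divisors of $\Nm b$. If $b$ is primitive modulo $r$, then $H(b/r)=r^4/(r,\Nm b)$.
\end{lemma}

\begin{proof}
Let $b$ be primitive. Then $b_1$ is coprime to $\Nm b$, hence invertible modulo $b$, so $\zeta$ is congruent to a rational integer modulo $b$. Thus $\cO/b\cO\cong\Z/(\Nm b)\Z$. This gives the bijection, and shows that the ideal $r\cO+b\cO$ has norm $(r,\Nm b)$. The last statement persists when $b$ is multiplied by an integer coprime to $r$. Finally, $\fd_{b/r}=r(r\cO+b\cO)^{-1}$.
\end{proof}

By Hensel's lemma, $x^4+1$ has at most four roots modulo any prime power. So the number $\rho^*(g)$ of primitive $b$ modulo $g$ with $g\mid\Nm b$ satisfies
\begin{equation}\label{rhostar}
\rho^*(g)\le4^{\omega(g)}g .
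\end{equation}

\subsection{Fractions on and near $V$}

\begin{lemma}\label{lem:on}
There are $O(Z^{3/4})$ classes $\lambda\in(K\cap V)/\Lambda$ with $H(\lambda)\le Z$.
\end{lemma}

\begin{proof}
Write $\lambda=b/r$ with $b$ primitive modulo $r$, and $r=gs$ with $g=(r,\Nm b)$. Then $H(\lambda)=g^3s^4$. Given $g$ and $s$, there are at most $s^2\rho^*(g)$ choices for $b$ modulo $r$. The total is $\ll\sum_g\rho^*(g)(Z/g^3)^{3/4}\ll Z^{3/4}$.
\end{proof}

\begin{lemma}\label{lem:near}
For $Z,\Delta>0$, there are $O((Z\Delta)^{2+\eps})$ classes $\lambda\in K/\Lambda$ with $H(\lambda)\le Z$ and $0<\operatorname{dist}(\lambda,V)\le\Delta$.
\end{lemma}

\begin{proof}
Write $\fd=\fd_\lambda$ and $H=H(\lambda)$. The lattice $\fd^{-1}=\cO+\lambda\cO$ has covolume $1/H$. Let $\omega_1,\omega_2$ be a basis of $V\cap\fd^{-1}$, let $g=[V\cap\fd^{-1}:\Lambda]$, and put
\[
b=\frac Hg(\lambda_2-\lambda_3\zeta).
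\]
For every $\xi\in\fd^{-1}$,
\[
\langle b\xi\rangle=\frac Hg(\lambda_2\xi_3-\lambda_3\xi_2)=\pm H\det(\omega_1,\omega_2,\lambda,\xi)\in\Z .
\]
By duality $b\in\fd$. Thus $b$ is a nonzero element of $\Lambda$, divisible by $\fd$, with $|b|\ll Z\Delta/g$.

Given $g$, there are $O((Z\Delta/g)^2)$ choices for $b$, and then $O((Z\Delta)^\eps)$ choices for $\fd$. These determine $\lambda\in\fd^{-1}$ modulo $V$, which leaves $g$ choices modulo $\Lambda$. Summing over $g\ll Z\Delta$ proves the lemma.
\end{proof}

\section{Jutila's circle method in two dimensions}\label{sec:jutila}

We need the method only for trigonometric polynomials. The proof is the same as in one dimension.

\begin{lemma}\label{lem:jutila}
Let $\cQ$ be a nonempty set of positive integers $q\le4Q$, and let $\cF$ be the set of points of $\T$ whose order lies in $\cQ$. Suppose that $F(x)=\sum_{|n|\le D}t_ne^{2\pi i n\cdot x}$, where $n$ runs over $\Z^2$ and $D\ge1$. Then
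\[
\int_\T F-\E_{x\in\cF}F(x)\ll\frac{D^{1+\eps}Q^{3/2}}{|\cF|}\,\|F\|_2 .
\]
\end{lemma}

\begin{proof}
The difference equals $-|\cF|^{-1}\sum_{n\ne0}t_nc(n)$, where
\[
c(n)=\sum_{x\in\cF}e^{2\pi i n\cdot x}=\sum_{q\in\cQ}\ \sum_{g\mid q,\ g\mid n}\mu(q/g)g^2
\ll Q\sum_{g\mid n,\ g\le4Q}g .
\]
By Cauchy's inequality and the divisor bound,
\[
\sum_{0<|n|\le D}|c(n)|^2\ll Q^2D^\eps\sum_{g\le4Q}g^2(D/g)^2\ll Q^3D^{2+\eps}.
\]
Now apply Cauchy's inequality and Parseval's identity to the sum over $n$.
\end{proof}

\section{Setup for the proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec:setup}

Let $\Phi$ be an $\Omega$-weight, and let $f$ be any function on $(\cO/M\cO)^2$ with $|f|\le1$. Suppose that $X_1,X_2\ge1$ and $X_1\le\Omega X_2$, and put $X=X_1X_2$. For nonzero $\alpha\in\cO$, define
\[
\chi_\alpha(\nu)=\one_{\alpha\mid\nu}\,f(\alpha,\nu/\alpha),\qquad
w_\alpha(y)=\Phi\Bigl(\frac\alpha{X_1},\frac{y}{\alpha X_2}\Bigr).
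\]
The sum to be estimated, and its expected value, are
\[
\Sigma=\sum_{\alpha\ne0}\sum_{b\in\Lambda}\chi_\alpha(b)w_\alpha(b),\qquad
\cM=\sum_{\alpha\ne0}\bigl(\E_{b\in\Lambda}\,\chi_\alpha(b)\bigr)\int_Vw_\alpha .
\]
Setting $b=\alpha\beta$ shows that $\Sigma$ is the sum in Theorem \ref{thm2}. Both theorems will follow from the next estimate.

\begin{proposition}\label{prop:main}
We have $\Sigma-\cM\lessapprox\min(X_1^4,\,X^{63/32})$.
\end{proposition}

By orthogonality $\Sigma=\int_\T S$, where
\[
S(x)=\sum_{\alpha,\beta}f(\alpha,\beta)\,\Phi\Bigl(\frac\alpha{X_1},\frac\beta{X_2}\Bigr)\psi(x\alpha\beta)
=\sum_{\alpha\ne0}\sum_{\nu\in\cO}\chi_\alpha(\nu)w_\alpha(\nu)\psi(x\nu).
\]
Applying \eqref{poisson} to the sum over $\nu$ gives
\[
S(x)=\sum_{\lambda\in K}S_\lambda(x),\qquad
S_\lambda(x)=\sum_{\alpha\ne0}\hat\chi_\alpha(\lambda)\,\hat w_\alpha(\lambda-x).
\]
Let $\Smaj$ be the part of this sum with $\lambda\in V$, and let $\Smin$ be the rest. Both are functions on $\T$. Put
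\[
\Delta=R^2/X,\qquad \cB(x)=\{\lambda\in K:\ H(\lambda)\le(RX_1)^4,\ |\lambda-x|\le\Delta\}.
\]

\begin{lemma}\label{lem:decomp}
\textup{(i)} The functions $\Smaj$ and $\Smin$ are trigonometric polynomials of degree $O(\Omega^2X)$, and $\int_\T\Smaj=\cM$.

\textup{(ii)} For all $x\in V$ we have $|\cB(x)|\lessapprox1$, and
\[
\Smaj(x)\lessapprox1+X^4\sum_{\lambda\in\cB(x)\cap V}\frac1{H(\lambda)},\qquad
\Smin(x)\lessapprox1+X^4\sum_{\lambda\in\cB(x)\setminus V}\frac1{H(\lambda)} .
\]
\end{lemma}

\subsection{Proof of Proposition \ref{prop:main}}
We assume for now Lemma \ref{lem:decomp} and the three propositions of \S\S\ref{sec:min}--\ref{sec:full}. The lemma gives $\Sigma-\cM=\int_\T\Smin$, which is $\lessapprox X_1^4$ by Proposition \ref{prop:min}. This bound is also $\lessapprox X^{63/32}$ if $X_2>X^{3/5}$, or $R>X^{1/100}$, or $X$ is bounded. Since $X_1^2\le\Omega X$, we may therefore assume that
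\begin{equation}\label{balanced}
X\text{ is large},\qquad R\le X^{1/100},\qquad X_1,X_2\le X^{3/5}.
\end{equation}
Put $P=X^{3/16}$ and $Q=PX^{1/2}=X^{11/16}$. Let $\cQ\subset(Q,4Q]$ be the set of products $p_1p_2$ of primes with
\[
p_1\equiv p_2\equiv3\pmod4,\qquad P<p_1\le2P,\qquad X^{1/2}<p_2\le2X^{1/2}.
\]
Let $\cF$ be as in Lemma \ref{lem:jutila}, so that $|\cF|\gg Q^3/\log^2X$. Every $q\in\cQ$ is coprime to $M$ and exceeds both $RX_1$ and $RX_2$. Moreover, $-1$ is not a square modulo $p_1$ or $p_2$, so
\begin{equation}\label{invertible}
(\Nm a,q)=1\quad\text{whenever $a\in\Lambda$ is primitive modulo $q\in\cQ$.}
\end{equation}

Apply Lemma \ref{lem:jutila} to $\Smin=S-\Smaj$. By Propositions \ref{prop:min}, \ref{prop:maj} and \ref{prop:full},
\[
\int_\T\Smin\lessapprox XQ^{-3/2}\|\Smin\|_2+|\E_\cF\,\Smaj|+|\E_\cF\,S|
\lessapprox X^3Q^{-3/2}+XQ+X^{63/32}.
\]
As $X^3Q^{-3/2}=X^{63/32}$ and $XQ=X^{27/16}$, the proposition follows.\qed

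\subsection{Structure of paper}
We prove Lemma \ref{lem:decomp} next, and the three propositions in \S\S\ref{sec:min}--\ref{sec:full}. Theorem \ref{thm2} is completed in \S\ref{sec:local} by evaluating $\cM$. Theorem \ref{thm1} is deduced in \S\ref{sec:thm1} directly from Proposition \ref{prop:main}, and does not need that evaluation.

\subsection{Proof of Lemma \ref{lem:decomp}}
(i) The characters of $\T$ are $x\mapsto\psi(xn)$ with $n\in\Z\zeta^2+\Z\zeta^3$. Fourier inversion in the last two coordinates gives $\int_V\hat w(x)\psi(xn)\,dx=\int_Vw(n+y)\,dy$. Unfolding, we obtain
\begin{equation}\label{coeff}
\int_\T\Smaj(x)\psi(-xn)\,dx
=\sum_{\alpha\ne0}\ \sum_{\lambda\in(K\cap V)/\Lambda}\hat\chi_\alpha(\lambda)\psi(-\lambda n)\int_Vw_\alpha(n+y)\,dy .
\end{equation}
Since $w_\alpha$ is supported on $|y|\le\Omega^2X$, this vanishes unless $|n|\ll\Omega^2X$. The degree of $S$ obeys the same bound, and hence so does that of $\Smin$.

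If the integer $t$ is a period of $\chi_\alpha$, then only $\lambda\in t^{-1}\Lambda$ contribute to \eqref{coeff}, and
\[
\sum_{\lambda\in t^{-1}\Lambda/\Lambda}\hat\chi_\alpha(\lambda)=t^2\,\E_{\nu\in\cO}\,\chi_\alpha(\nu)\one_{t\mid\ell(\nu)}=\E_{b\in\Lambda}\,\chi_\alpha(b).
\]
So \eqref{coeff} equals $\cM$ when $n=0$.

(ii) The function $\chi_\alpha$ is supported on $\alpha\cO$ and has period $M\alpha$. Hence $|\hat\chi_\alpha(\lambda)|\le1/\Nm\alpha$, and $\hat\chi_\alpha(\lambda)=0$ unless $M\alpha\in\fd_\lambda$. If $w_\alpha\ne0$, then $|M\alpha|\le RX_1$. Thus $S_\lambda=0$ unless $H(\lambda)\le(RX_1)^4$, and by \eqref{packing} only $O((RX_1)^4/H(\lambda))$ values of $\alpha$ contribute to $S_\lambda$.

For these $\alpha$ we have $|X_2\alpha z|\ge X|z|/\Omega$. Integration by parts gives
\[
\frac{\hat w_\alpha(z)}{\Nm\alpha}=X_2^4\int\Phi\Bigl(\frac\alpha{X_1},v\Bigr)\psi(-X_2\alpha zv)\,dv
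\ll_AX_2^4\,\Omega^4\Bigl(1+\frac{X|z|}{\Omega^2}\Bigr)^{-A}
\]
for every $A>0$. Therefore
\begin{equation}\label{bump}
S_\lambda(x)\ll_A\frac{R^8X^4}{H(\lambda)}\Bigl(1+\frac{X|\lambda-x|}{\Omega^2}\Bigr)^{-A}.
\end{equation}

Distinct $\lambda,\lambda'$ with $H\le(RX_1)^4$ differ by a nonzero element of $(\fd_\lambda\fd_{\lambda'})^{-1}$, so they are at least $(RX_1)^{-2}$ apart. Since $\Delta(RX_1)^2\le R^5$, the number of such $\lambda$ within $2^i\Delta$ of $x$ is $\lessapprox2^{4i}$ for every $i\ge0$. In particular $|\cB(x)|\lessapprox1$. Also $X\Delta/\Omega^2\ge X^{2\eps}$. So \eqref{bump}, with $A=5+2/\eps$, shows that the $\lambda\notin\cB(x)$ contribute $\lessapprox1$ in total.\qed

\section{Estimation of $\Smin$ in the mean}\label{sec:min}

\begin{proposition}\label{prop:min}
We have $\|\Smin\|_1\lessapprox X_1^4$ and $\|\Smin\|_2\lessapprox X^2$.
\end{proposition}

\begin{proof}
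Let $j\in\{1,2\}$. Since $|\cB(x)|\lessapprox1$, Lemma \ref{lem:decomp} gives
\[
|\Smin(x)|^j\lessapprox1+X^{4j}\sum_{\lambda\in\cB(x)\setminus V}H(\lambda)^{-j}.
\]
Integrate over $\T$. A class $\lambda\in K/\Lambda$ occurs only if $0<\operatorname{dist}(\lambda,V)\le\Delta$, and it is then weighted by an area $O(\Delta^2)$. Applying Lemma \ref{lem:near} in dyadic ranges of $H(\lambda)$, we find that
\[
\int_\T|\Smin|^j\lessapprox1+X^{4j}\Delta^4\sum_{1\le2^i\le2(RX_1)^4}2^{i(2-j)} .
\]
This is $\lessapprox X_1^4$ for $j=1$, and $\lessapprox X^4$ for $j=2$.
\end{proof}

\section{Estimation of $\Smaj$ on $\cF$}\label{sec:maj}

In this section and the next we assume \eqref{balanced}.

\begin{proposition}\label{prop:maj}
We have $\E_\cF\,\Smaj\lessapprox XQ$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:decomp}, it suffices to show for each $q\in\cQ$ that
\begin{equation}\label{majcount}
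\sideset{}{^*}\sum_{a\,(q)}\ \sum_{\lambda\in\cB(a/q)\cap V}\frac1{H(\lambda)}\lessapprox(q\Delta)^3 .
\end{equation}
Write $\lambda=b/r$ with $b$ primitive modulo $r$, and put $\gamma=qb-ra\in\Lambda$. Then $|\gamma|\le qr\Delta$. By \eqref{invertible} we have $H(a/q)=q^4>(RX_1)^4$, so $\lambda\ne a/q$ and $\gamma\ne0$. Since $\Nm\gamma\equiv q^4\Nm b\pmod r$, Lemma \ref{lem:cyclic} gives
\[
H(\lambda)^{-1}\le(r,\Nm\gamma)\,r^{-4}.
\]
That lemma also gives $r^3\le H(\lambda)$, so $r\le X$.

Fix $r$ and $\gamma$, and let $g=(q,r)$. The congruence $ra\equiv-\gamma\pmod q$ forces $g\mid\gamma$ and leaves at most $g^2$ choices for $a$. Each choice determines $b$. Hence the terms with $B\le r<2B$ contribute
\[
\ll\sum_{g\mid q}g^2\sum_{\substack{\gamma\in g\Lambda\\0<|\gamma|\le2qB\Delta}}\ \sum_{r<2B}\frac{(r,\Nm\gamma)}{B^4}
\lessapprox\frac{(q\Delta)^2}{B},
\]
because $\sum_{r<2B}(r,n)\le2B\,d(n)$. There are no such terms unless $2qB\Delta\ge1$. Summing over dyadic $B$ proves \eqref{majcount}.
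\end{proof}

\section{Estimation of $S$ on $\cF$}\label{sec:full}

\begin{proposition}\label{prop:full}
We have $\E_\cF\,S\lessapprox X^{63/32}$.
\end{proposition}

\subsection{The complete sums}
Let $q$ be an element of $\cQ$ or a prime factor of one. By \eqref{invertible}, each primitive $a$ modulo $q$ has an inverse $\bar a$ in $\cO/q\cO$. For $\nu\in\cO$, put
\[
T_q(\nu)=\sideset{}{^*}\sum_{a\,(q)}\psi(\bar a\nu/q).
\]
This sum is unchanged when $\nu$ is multiplied by a rational integer coprime to $q$. The Chinese remainder theorem therefore gives $T_{p_1p_2}=T_{p_1}T_{p_2}$.

\begin{lemma}\label{lem:T}
Let $p$ denote a prime congruent to $3$ modulo $4$.

\textup{(i)} If $p\nmid\nu$, then $|T_p(\nu)|\le2p$.

\textup{(ii)} If $Y\ge16P^2$ and $|c_p|\le1$, then
\[
\sum_{|\nu|\le Y}\Bigl|\sum_{P<p\le2P}c_pT_p(\nu)\Bigr|\ll Y^4P^{3/2}.
\]
\end{lemma}

\begin{proof}
(i) Group the $a$ into the $p+1$ lines of $\Lambda/p\Lambda$. A line contributes $p-1$ if $p\mid\langle\bar a\nu\rangle$, and $-1$ otherwise. We have
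\[
(\Nm a)\langle\bar a\nu\rangle\equiv\nu_3a_0^3-\nu_2a_0^2a_1+\nu_1a_0a_1^2-\nu_0a_1^3\pmod p .
\]
This cubic form is nonzero modulo $p$, so it vanishes on $z\le3$ lines. Then $T_p(\nu)=pz-(p+1)$.

(ii) Fix a Schwartz function $\varphi\ge0$ on $K_\infty$, with $\varphi\ge1$ on the unit ball and $\hat\varphi$ supported in the unit ball. The $O(P^3)$ points $\bar a/p$ are distinct modulo $\cO$. The difference $\lambda$ of two of them is at distance at least $1/(4P^2)>1/Y$ from $\cO$, so $\sum_\nu\varphi(\nu/Y)\psi(\lambda\nu)=0$ by Poisson summation. Hence only diagonal terms survive in
\[
\sum_{\nu\in\cO}\varphi(\nu/Y)\Bigl|\sum_pc_pT_p(\nu)\Bigr|^2,
\]
and this sum is $\ll Y^4P^3$. Cauchy's inequality completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:full}}
Apply Poisson summation modulo $qM$ to both variables in $S(a/q)$, with dual variables $\xi,\eta\in\cO$. Write the residues as $\alpha=M\alpha'+q\alpha''$ and $\beta=M\beta'+q\beta''$. The complete sum then factors, and its part modulo $q$ is
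\[
\E_{\alpha',\beta'}\,\psi\Bigl(\frac{aM^2\alpha'\beta'+\xi\alpha'+\eta\beta'}q\Bigr)
=q^{-4}\psi\Bigl(-\frac{\overline{aM^2}\,\xi\eta}q\Bigr).
\]
Summing over $a$, we obtain
\begin{equation}\label{dual}
\sideset{}{^*}\sum_{a\,(q)}S(a/q)=\frac{X^4}{q^4}\sum_{\xi,\eta\in\cO}T_q(\xi\eta)\,I_q(\xi,\eta),
\end{equation}
where
\[
I_q(\xi,\eta)=\hat\Phi\Bigl(\frac{X_1\xi}{qM},\frac{X_2\eta}{qM}\Bigr)\ \E_{\alpha,\beta}\,f(q\alpha,q\beta)\,\psi\Bigl(\frac{\xi\alpha+\eta\beta}M\Bigr).
\]

\emph{The terms with $\xi\eta=0$.} Put $\phi(u)=\int\Phi(u,v)\,dv$. Reading \eqref{poisson} backwards gives
\[
\sum_\xi I_q(\xi,0)=\Bigl(\frac q{X_1}\Bigr)^4\sum_{\alpha\in\cO}\phi\Bigl(\frac{q\alpha}{X_1}\Bigr)\E_\beta f(q\alpha,q\beta).
\]
This is zero, because $\phi(0)=0$ and $q>\Omega X_1$. Likewise $\sum_\eta I_q(0,\eta)=0$. So the terms with $\xi\eta=0$ contribute exactly $-X^4q^{-4}T_q(0)I_q(0,0)$ to \eqref{dual}. Their contribution to $\E_\cF\,S$ is $\lessapprox X^4/Q^4=X^{5/4}$.

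\emph{The terms with $\xi\eta\ne0$.} By the decay of $\hat\Phi$, we may restrict to $|\xi|\le4RQ/X_1$ and $|\eta|\le4RQ/X_2$, with an error $\lessapprox1$. Then $\nu=\xi\eta$ satisfies
\[
0<|\nu|\le Y:=16R^2P^2<X^{1/2},
\]
and each $\nu$ arises $\lessapprox1$ times by the divisor bound. To separate $q$ from $\xi$ and $\eta$, rescale the Fourier integral:
\[
\hat\Phi\Bigl(\frac{X_1\xi}{qM},\frac{X_2\eta}{qM}\Bigr)
=\Bigl(\frac qQ\Bigr)^8\iint_{|u|,|v|\le\Omega}\Phi\Bigl(\frac{qu}Q,\frac{qv}Q\Bigr)\psi\Bigl(-\frac{X_1\xi u+X_2\eta v}{QM}\Bigr)\,du\,dv .
\]
Once $u,v$ and the residues $\alpha,\beta$ are fixed, what remains of $I_q(\xi,\eta)$ is a bounded function of $q$ times a bounded function of $(\xi,\eta)$. The contribution of these terms to $\E_\cF\,S$ is therefore
\[
\lessapprox1+\frac{X^4}{Q^7}\sup_{|c_q|\le1}\ \sum_{0<|\nu|\le Y}\Bigl|\sum_{q\in\cQ}c_qT_q(\nu)\Bigr| .
\]
No prime $p_2$ divides $\nu$, since $p_2>Y$. By Lemma \ref{lem:T}, the sum over $\nu$ is at most
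\[
\sum_{p_2}2p_2\sum_{|\nu|\le Y}\Bigl|\sum_{p_1}c_{p_1p_2}T_{p_1}(\nu)\Bigr|\ll XY^4P^{3/2}.
\]
Finally, $X^5Q^{-7}Y^4P^{3/2}\lessapprox Q^3P^{-1/2}=X^{63/32}$.\qed

\section{Local densities and proof of Theorem \ref{thm2}}\label{sec:local}

In view of Proposition \ref{prop:main}, it remains to show that
\begin{equation}\label{mainterm}
X^{-2}\cM=\sigma_\infty\prod_p\sigma_p+O\bigl((\Omega M)^{O(1)}X_1^{-1}\bigr).
\end{equation}
For $\lambda\in(K\cap V)/\Lambda$, put
\[
G_\lambda(\alpha)=\E_\beta\,f(\alpha,\beta)\psi(\lambda\alpha\beta),\qquad
\fs(\lambda)=\E_\alpha\,G_\lambda(\alpha),\qquad
J(u)=\frac1{\Nm u}\int_V\Phi(u,y/u)\,dy .
\]
The substitution $y=uv$ shows that $\int J=\sigma_\infty$. The function $J$ is smooth and supported on $|u^{\pm1}|\le\Omega$, and $\hat J(z)\ll\Omega^{O(1)}(1+|z|)^{-5}$. Since $\hat\chi_\alpha(\lambda)=G_\lambda(\alpha)/\Nm\alpha$, the case $n=0$ of \eqref{coeff} reads
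\[
X^{-2}\cM=\sum_\lambda A_\lambda,\qquad A_\lambda=X_1^{-4}\sum_\alpha G_\lambda(\alpha)J(\alpha/X_1).
\]

The function $G_\lambda$ is bounded by $1$ and vanishes unless $M\alpha\in\fd_\lambda$. Hence $\E|G_\lambda|\le M^4/H(\lambda)$. By this and \eqref{packing}, both $\fs(\lambda)\sigma_\infty$ and $A_\lambda$ are $\ll(\Omega M)^{O(1)}/H(\lambda)$. Also, $G_\lambda$ is periodic modulo $\fm=M\fd_\lambda$, so \eqref{poisson} and \eqref{packing} give
\[
A_\lambda-\fs(\lambda)\sigma_\infty=\sum_{0\ne\gamma\in\fm^{-1}}\hat G_\lambda(\gamma)\hat J(X_1\gamma)
\ll\frac{M^4}{H(\lambda)}\cdot\frac{\Omega^{O(1)}\Nm\fm}{X_1^4}\ll\frac{(\Omega M)^{O(1)}}{X_1^4}.
\]
Lemma \ref{lem:on} shows that $\sum_\lambda\min(X_1^{-4},H(\lambda)^{-1})\ll X_1^{-1}$. This proves \eqref{mainterm} with the absolutely convergent series $\sum_\lambda\fs(\lambda)$ in place of $\prod_p\sigma_p$.

To identify the series, write $f=\prod_pf_p$, where $f_p$ imposes the congruence modulo $p^{v_p(M)}$. Decompose $\lambda$ into its $p$-primary parts. By the Chinese remainder theorem, the series is an Euler product whose factor at $p$ is
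\[
\lim_{e\to\infty}\sum_{\lambda\in p^{-e}\Lambda/\Lambda}\E_{\alpha,\beta}\,f_p(\alpha,\beta)\psi(\lambda\alpha\beta)
=\lim_{e\to\infty}p^{2e}\,\E_{\alpha,\beta}\,f_p(\alpha,\beta)\one_{p^e\mid\ell(\alpha\beta)}=\sigma_p .
\]
Theorem \ref{thm2} follows. When $M=1$ we have $\fs(\lambda)=1/H(\lambda)$, so $\prod_p\sigma_p\ge1$, as claimed in the introduction.\qed

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

Put $X=N^{1/4}$, which we may assume is large. Let $U\ge4$ be a small power of $X$, to be chosen. Take a smooth $w:\R\to[0,1]$, supported on $[1/U,1]$ and equal to $1$ on $[2/U,1-1/U]$, with $w^{(i)}\ll_iU^i$. Fix a smooth $h:(0,\infty)\to[0,1]$ with $h(t)+h(1/t)=1$ and $h(t)=0$ for $t\ge2$. Pairing $q$ with $n/q$ gives $d(n)=2\sum_{q\mid n}h(q^2/n)$.

For $y\in V$, put
\[
W_q(y)=w(\Nm y/X^4)\,h(q^2/\Nm y),
\]
which vanishes unless $q\le2X^2$. There are $O(X^2U^{-1/2})$ points $b\in\Lambda$ with $\Nm b\le X^4$ and $w(\Nm b/X^4)\ne1$. So the sum in Theorem \ref{thm1} equals
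\begin{equation}\label{smoothed}
2\sum_q\sum_{\substack{b\in\Lambda\\ q\mid\Nm b}}W_q(b)+O(X^{2+\eps}U^{-1/2}).
\end{equation}

\begin{proposition}\label{prop:level}
We have
\[
\sum_q\Bigl(\sum_{\substack{b\in\Lambda\\ q\mid\Nm b}}W_q(b)-\frac{\rho(q)}{q^2}\int_VW_q\Bigr)\ll X^\eps\bigl(X^2/U+U^{O(1)}X^{63/32}\bigr).
\]
\end{proposition}

\begin{lemma}\label{lem:rho}
For all $D>0$, we have $\sum_{q\le D}\rho(q)q^{-2}=c_{-1}\log D+c_0+O(D^{-1/7})$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1} assuming Proposition \ref{prop:level} and Lemma \ref{lem:rho}]
We have $\int h'(z)\,dz=-1$, and the symmetry of $h$ gives $\int h'(z)\log z\,dz=0$. By the lemma,
\[
2\sum_q\frac{\rho(q)}{q^2}h\Bigl(\frac{q^2}t\Bigr)=-2\int h'(z)\sum_{q\le\sqrt{tz}}\frac{\rho(q)}{q^2}\,dz
=c_{-1}\log t+2c_0+O(t^{-1/14}).
\]
Now apply the proposition to \eqref{smoothed}, and remove $w$ from the resulting integral. The sum in Theorem \ref{thm1} becomes
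\[
\int_{y\in V,\ \Nm y\le N}(c_{-1}\log\Nm y+2c_0)\,dy+O\bigl(X^{2+\eps}U^{-1/2}+U^{O(1)}X^{63/32+\eps}\bigr).
\]
The region $\Nm y\le t$ has area $\kappa t^{1/2}$, so the integral is $\kappa N^{1/2}(c_{-1}\log N-2c_{-1}+2c_0)$. Take $U$ to be a sufficiently small power of $X$, and then take $\eps$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:level}]
Let $b\in\Lambda$ be nonzero, and write $b=kb'$ with $k\ge1$ and $b'$ primitive. Then $q\mid\Nm b$ if and only if $q/(q,k^4)$ divides $\Nm b'$. We use Lemma \ref{lem:cyclic}, and detect the primitivity of $b'$ by M\"obius inversion. This gives
\begin{equation}\label{sieve}
\one_{q\mid\Nm b}=\sum_{j,k\ge1}\mu(j)\sum_{\Nm\fa=q/(q,k^4)}\one_{b\in L},\qquad
L=L(j,k,\fa)=\Lambda\cap k(\fa\cap j\cO).
\end{equation}
Write $\dens L=[\Lambda:L]^{-1}$, and note that $jkq\Lambda\subset L\subset jk\Lambda$. Average \eqref{sieve} over $0<|b|\le B$ and let $B\to\infty$. The term indexed by $j,k$ has average $O_q((jk)^{-2})$ uniformly in $B$, so dominated convergence gives
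\[
\frac{\rho(q)}{q^2}=\sum_{j,k\ge1}\mu(j)\sum_{\Nm\fa=q/(q,k^4)}\dens L .
\]
The quantity to be bounded is thus $\sum_{j,k}\mu(j)E_{j,k}$, where
\[
E_{j,k}=\sum_{q\le2X^2}\ \sum_{\Nm\fa=q/(q,k^4)}\Bigl(\sum_{b\in L}W_q(b)-\dens L\int_VW_q\Bigr).
\]
The pairs $(q,\fa)$ here correspond to pairs $(r,\fa)$ with $r\mid k^4$ and $(\Nm\fa,k^4/r)=1$, through $q=r\Nm\fa$.

\emph{The terms with $jk>U$.} A nonzero $b$ lies in $L$ for $O(|b|^\eps)$ pairs $(r,\fa)$, and for none unless $jk\mid b$. Hence
\[
\sum_{q,\fa}\#\{b\in L:0<|b|\le B\}\ll B^{2+\eps}(jk)^{-2}.
\]
Taking $B\asymp X$ bounds the sums over $b$ in $E_{j,k}$. Taking $B\asymp jkX^2$ bounds the densities, since $L\supset jkq\Lambda$ then has $\gg B^2\dens L$ nonzero points of size at most $B$. Thus $E_{j,k}\ll X^{2+\eps}(jk)^{-2+\eps}$, and these terms contribute $O(X^{2+\eps}/U)$ after renaming $\eps$.

\emph{The terms with $jk\le U$.} Fix $r\mid k^4$. By the unit theorem, $\cO^\times\cdot2^\Z$ is discrete and cocompact in $K_\infty^\times$. So there is a fixed $\Xi\in C_c^\infty(K_\infty^\times)$, supported in $|u|\le1$, such that every nonzero ideal $\fa$ satisfies
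\[
\sum_{X_1\in2^\Z}\ \sum_{\alpha:\ \alpha\cO=\fa}\Xi(\alpha/X_1)=1 .
\]
Insert this into $E_{j,k}$. As $1\le\Nm\fa\le2X^2$, only $O(\log X)$ values of $X_1$ occur, and they satisfy $1\le X_1\ll X^{1/2}$.

Fix $\theta\in C_c^\infty(K_\infty)$ equal to $1$ on $\{y\in V:\Nm y\le1\}$. Put $X_2=X/X_1$ and
\begin{align*}
f(\alpha,\beta)&=\one_{(\Nm\alpha,\,k^4/r)=1}\,\one_{j\mid\alpha\beta},\\
\Phi(u,v)&=\Xi(u)\,\theta(kuv)\,w\bigl(\Nm(kuv)\bigr)\,h\Bigl(\frac{r^2X_1^4\Nm u}{k^4X_2^4\Nm v}\Bigr).
\end{align*}
Then $f$ has period $M=jk$. On the support of $\Phi$ we have $|u^{\pm1}|\ll1$, $|v|\ll1$ and $|v^{-1}|\ll kU^{1/2}$. Each function $z^ih^{(i)}(z)$ is bounded. Hence $\Phi$ is an $\Omega$-weight with $\Omega\ll U^{O(1)}$, uniformly in $r$ and $X_1$, and we may assume that $X_1\le\Omega X_2$.

Let $\fa=\alpha\cO$ and $q=r\Nm\fa$. In the notation of \S\ref{sec:setup}, for $y\in V$ and $b\in\Lambda$,
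\[
w_\alpha(y)=\Xi(\alpha/X_1)W_q(ky),\qquad \chi_\alpha(b)=\one_{(\Nm\fa,\,k^4/r)=1}\,\one_{kb\in L}.
\]
When the coprimality condition holds, $\E_{b\in\Lambda}\,\chi_\alpha(b)=k^2\dens L$. Also $\int_VW_q(ky)\,dy=k^{-2}\int_VW_q$. So the part of $E_{j,k}$ belonging to $r$ and $X_1$ is exactly $\Sigma-\cM$. By Proposition \ref{prop:main}, it is $O(U^{O(1)}X^{63/32+\eps})$. Summing over $X_1$, $r$, $j$ and $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rho}]
Let $a(n)$ be the number of ideals of norm $n$. Then $a(p)$ is the number of roots of $x^4+1$ modulo $p$, so $\rho(p)=1+(p-1)a(p)$. Sorting solutions by the power of $p$ that divides both coordinates gives
\[
\rho(p^e)=p^{2e-2\lceil e/4\rceil}+\sum_{0\le i<e/4}p^{6i}\rho^*(p^{e-4i}).
\]
By \eqref{rhostar}, $\rho(p^2)\ll p^2$ and $\rho(p^e)\ll p^{3e/2}$.

Write $\rho(q)/q=(a*t)(q)$ with $t$ multiplicative. The bounds above give $t(p)\ll1/p$, $t(p^2)\ll1$ and $t(p^e)\ll p^{e/2}$, so $\sum_n|t(n)|n^{-6/7}$ converges. From $\sum_{n\le D}a(n)=cD+O(D^{3/4})$ we deduce that
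\[
\sum_{q\le D}\frac{\rho(q)}q=c'D+O(D^{6/7})
\]
for a constant $c'$. Partial summation gives $\sum_{q\le D}\rho(q)q^{-2}=c'\log D+c''+O(D^{-1/7})$ for $D\ge1$, and this is trivial for $D<1$. A second partial summation shows that $\sum_q\rho(q)q^{-s-1}=c'/(s-1)+c''+O(|s-1|)$. Hence $c'=c_{-1}$ and $c''=c_0$.
\end{proof}

\end{document}
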